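\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\vc{\mathrm{VC}}
\def\ucs{\mathrm{UCS}}
\def\F{\mathcal F}

\begin{document}

\title{Unlabeled Compression Exceeds the VC-dimension:\\ A Proof by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of P\'alv\"olgyi and Tardos that the smallest unlabeled compression scheme for the family $C_5$ has size $3$, although its VC-dimension is $2$.
Their case analysis is replaced by one double count: a scheme of size $2$ would give $12\le 10$.
We also show that the size can exceed the VC-dimension in every dimension $d\ge2$.
\end{abstract}

\section{Introduction}

A learner can often discard most of a sample and still recover all its labels from the few points that remain.
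We are concerned here with why the number of points needed can be larger than the VC-dimension.

Terminology: $\F$ is a family of 0-1 functions on a finite set. A \emph{partial function} of $\F$ on a subset $S$ is a restriction $f|_S$ with $f\in\F$. A function \emph{extends} each of its restrictions.

\begin{defi}[Vapnik and Chervonenkis \cite{VC}]
A set $S$ is \emph{shattered} if $\F$ has $2^{|S|}$ partial functions on $S$. The maximum size of a shattered set is the \emph{VC-dimension} $\vc(\F)$.
\end{defi}

Compression schemes go back to Littlestone and Warmuth \cite{LW}, in whose model the retained points are stored with their labels.
Floyd and Warmuth \cite{FW} conjectured that the number of points needed is at most linear in $d=\vc(\F)$.
Allowing some additional bits to be stored, Moran and Yehudayoff \cite{MY} achieved size $2^{O(d)}$, and Cai et al.\ \cite{Cai} recently reduced this to $O(d^2\log^2d)$.
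In the following variant nothing is stored but the points.

\begin{defi}[Kuzmin and Warmuth \cite{KW}]
An \emph{unlabeled compression scheme} for $\F$ consists of two maps:
\begin{itemize}
\item $\alpha$ assigns to each partial function $g$ of $\F$ a subset of the domain of $g$,
\item $\beta$ assigns to each set so obtained a 0-1 function on the whole domain of $\F$, not necessarily a member of $\F$, so that $\beta(\alpha(g))$ always extends $g$.
\end{itemize}
Its \emph{size} is $\max_g|\alpha(g)|$, and $\ucs(\F)$ is the least size of such a scheme.
\end{defi}

Kuzmin and Warmuth conjectured that $\ucs(\F)=\vc(\F)$. This is true for the families that attain the Sauer--Shelah bound, see \cite{CCMW}.
P\'alv\"olgyi and Tardos \cite{PT} refuted the conjecture by proving $\ucs(C_5)=3$ for a family $C_5$ of VC-dimension $2$.
Theirs is the only earlier proof we know of.
Assuming a scheme of size $2$, they work out four of the five values of each $\beta(\{i\})$, and then rule out two cases for the remaining values.

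We begin from the same observation as they do, but determine no value of $\beta$.
Instead, we treat the empty set and the five singletons alike, and show that each of these six sets needs two of the ten pairs of points for itself.

\section{Lower bound for $C_5$}

Let $B=\{0,1,2,3,4\}$ be the vertex set of a pentagon, numbered cyclically modulo $5$, and write a function on $B$ as the list of its values.
The family $C_5$, known as Warmuth's example, consists of the rotations of $10010$ and $10011$.

For a set $X$ of two or three vertices, let
\[
c(X)=(\text{the number of sides of the pentagon contained in }X)\bmod 2.
\]
Every triple has the form $\{i,i+1,i+2\}$ or $\{i,i+2,i+4\}$, and Table~\ref{tab} shows that \emph{the partial functions on a triple $X$ are all the functions except the constant $c(X)$}.
In particular, all pairs are shattered and no triple is, so $\vc(C_5)=2$.

\begin{table}[h]
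\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textit{Triple} & $c$ & \textit{Rotations of} $10010$ & \textit{Rotations of} $10011$\\ \hline\hline
$i,\ i+1,\ i+2$ & 0 & 100, 001, 010, 101 & 100, 001, 011, 111, 110\\ \hline
$i,\ i+2,\ i+4$ & 1 & 100, 000, 001, 011, 110 & 101, 010, 011, 110\\ \hline
\end{tabular}
\caption{The partial functions of $C_5$ on triples.}\label{tab}
\end{table}

\begin{thm}[P\'alv\"olgyi and Tardos \cite{PT}]\label{main}
$\ucs(C_5)=3$.
\end{thm}

\begin{proof}
Taking $\alpha(g)=g^{-1}(1)$ and letting $\beta(Y)$ be the indicator function of $Y$ gives a scheme of size $3$.

Assume that some scheme $(\alpha,\beta)$ has size at most $2$.
A pair or triple $X$ has as many partial functions as subsets of size at most $2$, namely $4$ or $7$.
Every partial function on $X$ equals $\beta(Y)|_X$ for one of these subsets $Y$, so
\begin{equation}\label{bij}
Y\mapsto\beta(Y)|_X\ \text{ is a bijection from these subsets to the partial functions on }X.
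\end{equation}
Say that a set $Y$ with $|Y|\le1$ \emph{hits} a pair $P$ if $\beta(Y)$ takes the value $c(Y\cup P)$ at both points of $P$.

\emph{Each pair is hit at most once.}
Let $Y$ hit $P$, and put $X=Y\cup P$.
The constant function $g=c(X)$ on $P$ extends to only one partial function on $X$, since on a triple the constant $c(X)$ is excluded.
Both $\beta(Y)$ and $\beta(\alpha(g))$ extend $g$, so \eqref{bij} gives $Y=\alpha(g)\subseteq P$.
Hence $X=P$ and $g$ is the constant $c(P)$, so $P$ determines $Y=\alpha(g)$.

\emph{Each $Y$ hits at least two pairs.}
The pairs $P$ with $c(Y\cup P)=1$ are the edges of a $5$-cycle: it is $(0,1,2,3,4)$ for $Y=\emptyset$ and $(i,i+1,i+3,i+2,i+4)$ for $Y=\{i\}$.
Let $\beta(Y)$ have $z$ zeros, spanning $e$ edges of this cycle.
Then $Y$ hits the $5-2z+e$ edges that contain no zero, and the $\binom z2-e$ non-edges that contain two zeros. Their total number is
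\begin{equation}\label{count}
5-2z+\binom z2=2+\frac{(z-2)(z-3)}2\ge2,
\end{equation}
as $z$ is an integer.

There are six sets $Y$ and ten pairs $P$, so $12\le10$, a contradiction.
\end{proof}

\begin{remark}
Only samples of two or three points were used. So we also recover the sharper statement noted in \cite{PT}: every scheme for $C_5$ keeps all three points of some three-point sample.
\end{remark}

\section{Further results}

P\'alv\"olgyi and Tardos remarked that they knew no family with $\ucs(\F)>\vc(\F)$ and $\ucs(\F)\ge4$.
The count \eqref{count}, which is valid for an arbitrary 0-1 function on $B$, leads to such families.
This section is not needed for Theorem~\ref{main}.

For $d\ge2$, let $E$ be a set of $d-1$ new points.
Let $\F_d$ consist of the functions $f$ on $B\cup E$ such that $f|_B\in C_5$ and neither value is taken $d+2$ times.
In other words, if $f|_E$ is constant $1$, then $f|_B$ must be a rotation of $10010$, and if $f|_E$ is constant $0$, then it must be a rotation of $10011$.
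The family $\F_2$ is the one called $W_6$ in \cite{PT}.

\begin{prop}\label{alld}
$\vc(\F_d)=d$ and $\ucs(\F_d)=d+1$ for every $d\ge2$.
\end{prop}

\begin{proof}
The rotations of $10010$ show every pattern on every pair, except for $11$ on the sides. The rotations of $10011$ do the same, except for $00$ on the diagonals.
So for a pair $P\subset B$, the partial functions on $P\cup E$ are all the functions except the constant $c(P)$.
Thus $P\cup E$ is not shattered, but its proper subsets are.
Every other set of $d+1$ points contains a triple of $B$, so $\vc(\F_d)=d$.
Keeping the 1's is a scheme of size at most $d+1$.

Assume that $(\alpha,\beta)$ has size at most $d$, and fix a pair $P\subset B$.
For each $T\subseteq E$, the set $X=P\cup T$ has as many partial functions as subsets of size at most $d$.
As in \eqref{bij}, the map $Y\mapsto\beta(Y)|_X$ is therefore a bijection from these subsets to the partial functions.
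For $Z\subseteq E$, let $n(Z)$ count the sets $Y$ with $Z\subseteq Y\subseteq Z\cup P$ and $|Y|\le d$ for which $\beta(Y)$ is constant $c(P)$ on $P$.
Counting the partial functions on $P\cup T$ that are constant $c(P)$ on $P$, we get
\[
\sum_{Z\subseteq T}n(Z)=
\begin{cases}
2^{|T|}&\text{if }T\ne E,\\
2^{|T|}-1&\text{if }T=E.
\end{cases}
\]
Induction on $|T|$ gives $n(T)=1$ for all $T\ne E$, and then $n(E)=0$.
In particular, $\beta(E)$ is not constant $c(P)$ on $P$.
This holds for every pair $P\subset B$.
But \eqref{count}, applied to $\beta(E)|_B$ and the cycle $(0,1,2,3,4)$, gives at least two pairs for which it fails.
\end{proof}

\subsubsection*{Summary of open questions}

The following questions from \cite{PT} are not settled by this note.

\begin{itemize}
\item Can the difference between $\ucs(\F)$ and $\vc(\F)$ be arbitrarily large? It is $1$ in all the examples above.
\item How fast does $\ucs$ grow for the join (Cartesian product) of $n$ copies of $C_5$?
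\end{itemize}

\subsection*{Remarks and acknowledgment}

The scheme of size $3$ and the bijection \eqref{bij} for triples are taken from \cite{PT}. So is the unique extension argument, which in our terms is used there to show that $\{i\}$ hits no pair avoiding $i$.
What we add is a notion of hitting that also covers $Y\subseteq P$, and the double count.
Formula \eqref{count} is the case of the $5$-cycle in Hammer and Simeone's computation of the distance of a graph from the split graphs \cite{HS}.
The step $n(E)=0$ in Proposition~\ref{alld} is an analogue of the condition of Szab\'o and Welzl for unique sink orientations \cite{SW}, which was connected to compression schemes in \cite{CCMW}.

\end{document}
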